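\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\scheduling}{\ensuremath{P|outtree,\allowbreak p_j=1|\sum wC}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{An Efficient Approximation Scheme for\\ Root-to-Leaf Scheduling in Write-Optimized Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A write-optimized tree saves IOs by moving updates toward its leaves in batches. Some operations, such as secure deletes, take effect only on reaching a leaf. Chung, Jannen, McCauley, and Simon asked how to flush a backlog of these operations with minimum average completion time, given $P$ flushes per step and a limit of $B$ messages per flush and per buffer. They called this problem WORMS and gave an $O(1)$-approximation.

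We give a deterministic $(1+\eps)$-approximation for every $\eps>0$. It runs in time $f(\eps)\,n^{O(1)}$, where $P$, $B$, and the tree are part of the input, and it uses no extra parallelism or buffer space. It also allows weighted messages and targets at arbitrary depths. Unless $\mathrm{P}=\mathrm{NP}$, the function $f$ cannot be a polynomial.

As a special case, we obtain an approximation scheme for the weighted completion time of unit tasks with outtree precedence constraints on any number of machines. The best previous ratio that we know of for this problem is $1+\sqrt2$.
\end{abstract}

\section{Introduction}

The cost of a large dictionary is usually measured in IOs. In the disk access machine model~\cite{AV}, one IO transfers up to $P$ blocks of $B$ elements. Write-optimized dictionaries such as the $B^\eps$-tree~\cite{BF} exploit this by keeping a buffer at each node. Updates enter the root as messages and are flushed from parent to child many at a time.

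\paragraph{Root-to-Leaf Operations}
An insert can stay in a buffer indefinitely, but a secure delete or a deferred query is unfinished until its message has travelled its whole path. With many such messages pending, full flushes are good for throughput, while prompt flushes are good for latency. Chung, Jannen, McCauley, and Simon~\cite{CJMS} formalized this tradeoff as \defn{write-optimized root-to-leaf message scheduling} (WORMS). They gave a constant-factor approximation, and their analysis yields the constant $4\cdot169^2$. This leaves the question of how close to optimal a polynomial-time algorithm can get.

\paragraph{Why Buffers Are an Obstacle}
Approximation schemes often fix a rough schedule and then repair it with small delays. In WORMS a small delay can be illegal. Far more than $B$ messages may stream through a node in one step, and they have nowhere to stop. Most of our work goes into making room for the delays we need.

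\subsection{Results}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $\eps>0$ and a WORMS instance of input length $n$, finds a valid schedule of cost at most $1+\eps$ times optimal in time $f(\eps)\,n^{O(1)}$. The exponent is an absolute constant. This holds even if messages have arbitrary nonnegative weights and their targets are arbitrary non-root nodes.
\end{theorem}

In~\cite{CJMS} all weights are $1$ and all targets are leaves of one depth. Because we drop these assumptions, the scheduling problem used as a subroutine in~\cite{CJMS} becomes a special case.

\begin{corollary}\label{cor:outtree}
$\scheduling$ has a deterministic $(1+\eps)$-approximation running in time $f(\eps)\,n^{O(1)}$, with the number of machines part of the input.
\end{corollary}

Unless $\mathrm P=\mathrm{NP}$, Theorem~\ref{thm:main} cannot be strengthened to a fully polynomial scheme, even in the original model with $P=1$ (Lemma~\ref{lem:hard}). Our function $f$ is enormous. The theorem settles approximability, but it does not compete in speed with the near-linear-time algorithm of~\cite{CJMS}.

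The algorithm indexes each flush by its \emph{lag}: its time minus its depth. Rounding lags never overfills a buffer, so a dynamic program needs only constantly many lags. The result respects the limit of $P$ flushes per step only on average. We restore this limit with two conversions, one of which is needed only for large $P$.

\subsection{Related Work}

We know of no improvement on~\cite{CJMS} for WORMS. For outtree constraints, Horn~\cite{Horn} solved the single-machine case exactly, while $\scheduling$ is strongly NP-hard~\cite{Tim}. Li's ratio of $1+\sqrt2$~\cite{Li} holds for unit tasks with arbitrary precedence constraints. Simpler algorithms with larger ratios appear in~\cite{CJMS} and, with preemption, in~\cite{JW}.

Our reduction to a bounded horizon adapts the restarting technique that Sitters~\cite{Sit} introduced for minimum latency problems. Rounding table entries geometrically on a decomposition of logarithmic depth is also a known technique; see Lampis~\cite{Lam}. We use the shifting argument of Hochbaum and Maass~\cite{HM}, random delays in the manner of Leighton, Maggs, and Rao~\cite{LMR}, and pessimistic estimators~\cite{Rag}. The groups of Section~\ref{sec:many} play a role like that of the packed sets in~\cite{CJMS}.

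\section{Preliminaries}

\subsection{Problem Definition}

An instance has a rooted tree $T$, a set of messages $M$, and positive integers $P$ and $B$. Each message $m$ starts at the root, and has a non-root \defn{target} and an integer weight $w(m)\ge0$. Messages are listed individually, so $|M|+|T|\le n$, and we may assume $P,B\le n$. We identify each edge with its lower node. We write $d(v)$ for the depth of a node or edge, and $d(m)$ for the depth of the target of $m$. A message \defn{crosses} the edges on the path to its target.

\paragraph{Flushes}
A \defn{flush} moves at most $B$ messages down one edge. Each step $t=1,2,\ldots$ has at most $P$ flushes, with disjoint message sets; we view them as running on $P$ machines. As in~\cite{CJMS}, simultaneous flushes may use the same edge. A message \defn{finishes} at the step $c(S,m)$ in which schedule $S$ flushes it to its target, and takes no space afterward. A \defn{cascade} is a sequence of flushes on consecutive edges in consecutive steps.

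\paragraph{Valid Schedules and Cost}
The \defn{space requirement} is that, for each non-root node $v$ and step $t$, at most $B$ unfinished messages are in $v$ at both $t$ and $t+1$. A schedule is \defn{valid} if it meets this requirement and finishes every message. Its cost is $\sum_m w(m)c(S,m)$. A \defn{partial schedule} is a valid schedule for a subset of $M$; the other messages stay at the root.

\subsection{Scheduling with Tree Precedence Constraints}

In $\scheduling$, weighted unit tasks form a rooted forest. At most $P$ tasks run per step, each strictly after its parent, and we minimize the total weighted completion time.

\begin{proof}[Proof of Corollary~\ref{cor:outtree}]
Add a common root above the forest. For each task create a message of the same weight with that task as its target, and let $B=|M|$. A task schedule gives a valid schedule of equal cost: when a task runs, flush all messages that cross its edge. Conversely, given a valid schedule, run each task at the first nonempty flush on its edge. This respects the precedence constraints and costs no more. Now apply Theorem~\ref{thm:main}.
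\end{proof}

We use two classical facts about independent jobs on $q$ machines. Suppose the jobs have integer lengths at most $\ell$ and total length $W$.
\begin{itemize}
\item List scheduling starts the jobs in any prescribed order and, without preemption, ends by time $W/q+\ell$~\cite{Gra}.
\item McNaughton's rule ends by time $\max\{\ell,\lceil W/q\rceil\}$ and runs each job in at most two disjoint integer intervals~\cite{McN}.
\end{itemize}

\section{Using Plans to Solve WORMS}

In this section we relax the limit on parallel flushes and solve the relaxed problem over a bounded horizon. We then show that a bounded horizon is all we need.

\subsection{Plans}

A flush on edge $e$ at time $t$ has \defn{lag} $t-d(e)$, so all flushes of a cascade have the same lag. If a message enters $v$ with lag $s$ and leaves with lag $s'$, it \defn{waits} at $v$ during the lags in $[s,s')$. It is in $v$ at both steps $t$ and $t+1$ exactly when $t-d(v)-1\in[s,s')$.

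A \defn{plan} serves a subset of the messages. It gives each one a nondecreasing sequence of nonnegative integer lags along its path, such that at most $B$ messages wait at any non-root node at any lag. By the previous paragraph, this is exactly the space requirement. If $a$ messages cross $e$ with lag $s$, they use $\lceil a/B\rceil$ flushes at time $d(e)+s$.

The \defn{load} of a set of steps is the number of flushes in it. The \defn{excess} of a plan is the maximum of $\operatorname{load}(I)-P|I|$ over all intervals $I$, including the empty one. Thus partial schedules are the plans of excess $0$. A plan has \defn{horizon} $D$ if all its flushes occur by time $D$.

\begin{observation}\label{obs:lag}
Deleting messages from a plan gives a plan. So does applying one nondecreasing map $\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ to all lags.
\end{observation}
\begin{proof}
The first claim is immediate. For the second, the messages waiting at new lag $s$ are those that waited at the largest old lag whose image is at most $s$. If there is no such largest lag, none wait at a non-root node.
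\end{proof}

Since all messages start at the root, we can also build a plan by moving identical \defn{tokens}. Each served message absorbs one token at its target and takes that token's route. It then finishes no later than the absorption.

For a given horizon $D$ and an integer $K$, let $L=\lceil D/K\rceil$. A plan of horizon $D$ is \defn{$K$-coarse} if
\begin{itemize}
\item every lag is $kL$ for some $k\in\{0,\ldots,K-1\}$, called its \defn{class}; and
\item for every non-root node and every $k\ge1$, the sets of messages waiting there at lags $(k-1)L$ and $kL$ are nested: one contains the other.
\end{itemize}

\subsection{Finding a Coarse Plan}

A \defn{profit function} $p$ for horizon $D$ is a nonnegative, nonincreasing, integer function of time that vanishes after $D$. A message finishing at time $t$ earns $w(m)p(t)$, and an unserved message earns nothing. Let $\Pi^*$ be the largest profit of a partial schedule. An algorithm is \defn{efficient} if its running time is a function of its accuracy parameters times a fixed polynomial in $D$ and the input length.

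\begin{lemma}\label{lem:dp}
For an accuracy parameter $K$, we can efficiently find a $K$-coarse plan with excess at most $7PD/K$ and profit at least $(1-1/K)\Pi^*$.
\end{lemma}

\begin{proof}
Take a best partial schedule, delete the messages that finish after $D$, and round lags down to multiples of $L$. This \emph{reference plan} has profit at least $\Pi^*$, and load at most $P(|I|+L-1)$ on every interval $I$. Divide $[1,KL]$ into $K$ windows of length $L$. We look for a plan with
\begin{equation}\label{eq:win}
\operatorname{load}(I)\le(1+1/K)\,P\,(|I|+L-1)
\end{equation}
for every union $I$ of consecutive windows. Any interval in $[1,D]$ extends to such a union by adding at most $2(L-1)$ steps, and $L-1<D/K$. So \eqref{eq:win} implies excess at most $7PD/K$.

\emph{A flow network.}
Create a vertex $(v,k)$ for each node and class. The copies of the root are sources. An edge $e=(u,v)$ owns the following arcs.
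\begin{itemize}
\item Flush arcs $(u,k)\to(v,k)$ of capacity $Bc_{e,k}$. We must choose the integer counts $c_{e,k}$, with $c_{e,k}=0$ if $d(e)+kL>D$. They determine the window loads.
\item Waiting arcs $(v,k)\to(v,k+1)$ of capacity $B$.
\item For each message $m$ with target $v$, arcs from every $(v,k)$ to a sink for $m$, with profit $w(m)p(d(v)+kL)$ per unit. This sink accepts at most one unit.
\end{itemize}
It suffices to find counts obeying \eqref{eq:win} that admit a fractional flow of profit $\Pi^*$ when flush and waiting capacities are \emph{inflated} by the factor $1+1/K$. Indeed, scaling this flow down meets the true capacities. Minimum-cost flow then gives an integral flow of profit at least $(1-1/K)\Pi^*$. Decompose it into token routes, matching as many units as possible from each waiting arc to the next one at the same node. This matching makes the waiting sets nested.

\emph{The table.}
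A \emph{cluster} is a connected set of edges with at most two boundary nodes, meaning nodes that also meet an edge outside the set. We use a top tree~\cite{AHLT}, which can be built in polynomial time. This is a binary hierarchy of clusters of height $h_0=O(\log n)$, whose root is $T$, whose leaves are the edges, and in which each non-leaf cluster is the disjoint union of its two children. The \emph{terminals} of a cluster are the copies of its boundary nodes, and of the root of $T$ if it is present. There are at most $3K$ terminals.

A \emph{signature} consists of numbers $Z(a,b)$ and $Z(a)$ for distinct terminals $a,b$, and $\Lambda_j$ for each window $j$. A solution for it chooses counts in the cluster with window loads at most $\Lambda_j$. Within the inflated capacities, it simultaneously routes $Z(a,b)$ units from each $a$ to each $b$, and at most $Z(a)$ units from each $a$ to the sinks.

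Let $\alpha=1+1/(2K(2h_0+1))$, so that $\alpha^{2h_0+1}\le1+1/K$. We restrict entries to $0$ and the powers of $\alpha$ in $[1,2n^2]$. This leaves $(K\log n)^{O(K^2)}$ signatures, which is at most a function of $K$ times $n$.

For a single edge, different classes fall in different windows. We take the largest allowed counts and maximize profit by linear programming. For a larger cluster, child signatures $(Z_1,\Lambda^1)$ and $(Z_2,\Lambda^2)$ \emph{support} $(Z,\Lambda)$ if $\Lambda^1+\Lambda^2\le\Lambda$ and the following fractional routing exists. On the children's terminals, create arcs $a\to b$ of capacities $Z_1(a,b)$ and $Z_2(a,b)$. Simultaneously route all demands $Z(a,b)$ and deliver all supplies $Z_i(a')$, drawing at most $Z(a)$ of these supplies from each parent terminal $a$. This is again a linear program. Solutions for supporting signatures combine into a solution for the parent, and their profits add. We store the best combination for each signature, and return the best entry for $T$ whose $\Lambda$ obeys \eqref{eq:win}.

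\emph{The profit.}
In each cluster, cut the routes of the reference plan at the terminals. Let $Z^*(a,b)$ and $Z^*(a)$ count the pieces from $a$ to $b$ and from $a$ to a sink, and let $\Lambda^*_j$ be the cluster's window loads. These are integers at most $n^2$. Write $\langle\cdot\rangle$ for rounding up to an allowed entry. Give a cluster at level $i$ of the hierarchy the signature
\[
Z(a,b)=\alpha^{h_0+i}\langle Z^*(a,b)\rangle,\qquad
Z(a)=\alpha^{h_0-i}\langle Z^*(a)\rangle,\qquad
\Lambda_j=\alpha^{h_0-i}\langle\Lambda^*_j\rangle .
\]
The children support the parent. To see this, scale the parent's terminal-to-terminal pieces by at most $\alpha^{h_0+i+1}$ to meet its demands. Scale its pieces ending in sinks by at most $\alpha^{h_0-i}$ to deliver the children's supplies. The children's arcs allow a factor of $\alpha^{h_0+i+1}$, and the parent's supplies allow $\alpha^{h_0-i}$. The children's loads sum to at most $\alpha^{h_0-i}\Lambda^*_j$.

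At a single edge, scale only the terminal-to-terminal pieces, by at most $\alpha^{2h_0+1}$. This fits the inflated capacities and keeps the reference profit. Finally, the signature of $T$ has $\Lambda\le(1+1/K)\Lambda^*$, so it obeys \eqref{eq:win}.
\end{proof}

\subsection{Reduction}

Section~\ref{sec:convert} proves the following lemma.

\begin{lemma}\label{lem:core}
For an accuracy parameter $\gamma\in(0,1)$, we can efficiently find a partial schedule $S$ and times $\tau(m)\le D$ for its messages such that $c(S,m)\le\tau(m)+\gamma D$ and
$\sum_{m\text{ in }S}w(m)p(\tau(m))\ge(1-\gamma)\Pi^*$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil7/\eps\rceil$ and $\gamma=1/(5k2^k)$. We build a schedule for each $a\in\{0,\ldots,k-1\}$ and keep the best. Put $D_{-1}=0$ and $D_i=2^{a+ki}$ for $i\ge0$, and define
\[
\psi_i(t)=\begin{cases}\max\{t-D_{i-1},0\}&\text{if }t\le D_i,\\ 4D_i-D_{i-1}&\text{if }D_i<t\le\infty.\end{cases}
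\]
Round $i$ lasts $2D_i$ steps. It runs the schedule of Lemma~\ref{lem:core} on the remaining messages, with horizon $D_i$ and $p(t)=\psi_i(\infty)-\psi_i(t)$. Each round leaves the non-root buffers empty. After the first round with $D_i\ge n^2$, we finish any remaining messages one by one, in at most $D_i$ steps.

Let $c^*$ denote completion times in an optimal schedule, and let $W_i$ be the weight remaining before round $i$. Set $\tau(m)=\infty$ for the messages that round $i$ leaves unserved. The optimal schedule, restricted to the remaining messages, is a partial schedule. Since $p\le4D_i$, the remaining messages satisfy
\[
\sum w(m)\psi_i(\tau(m))\le G_i+4\gamma D_iW_i,\qquad\text{where } G_i=\sum_{m\in M}w(m)\psi_i(c^*(m)).
\]
A message spends at most $\psi_i(\tau(m))+D_{i-1}+\gamma D_i$ steps in the round. If it is unserved, we may subtract $2D_i$ from this bound. So round $i$ contributes at most
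\[
G_i+(D_{i-1}+5\gamma D_i)W_i-2D_iW_{i+1}
\]
to the cost. We have $5\gamma D_i\le D_{i-1}$ for $i\ge1$, and $5\gamma D_0\le1/k$. The sum telescopes, and its last negative term pays for the messages finished one by one. The cost is thus at most $\sum_iG_i+W_0/k$.

Finally, $\sum_i\psi_i(t)\le t+3\sum_{i:D_i<t}D_i$, which averages at most $(1+6/k)t$ over $a$. Since $W_0$ is at most the optimal cost, the ratio is at most $1+7/k$.
\end{proof}

\section{Converting Plans to Valid Schedules}\label{sec:convert}

Fix $\delta\le1/100$ with $1/\delta$ an integer. Constants in $O(\cdot)$ are absolute. Let $A$ be a plan of horizon $D$ whose messages have given nonnegative \defn{values}. A \defn{$\gamma$-simulation} of $A$ is a plan that serves a subset of these messages with at least a $1-\gamma$ fraction of the value, and finishes each at most $\gamma D$ steps later than $A$ does. We write $F$ for the number of flushes in $A$. In both conversions below, $F\le2PD$.

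\subsection{Plans with Small Excess}\label{sec:few}

Let $C_0=2\cdot50^{1/\delta}$.

\begin{lemma}\label{lem:few}
If $A$ has excess $X\le D/(P/\delta^4)^{C_0}$, we can efficiently find a partial schedule that is an $O(\delta)$-simulation of $A$.
\end{lemma}

This subsection proves the lemma. We reduce the long-distance traffic to a few chains of flushes, and schedule these first. All other work fills the gaps. Finally, we give every interrupted message a place to wait.

\paragraph{Shallow and Deep Messages}
Consider $y=(P/\delta^4)^{50^j}$ for $0\le j<1/\delta$. The depth ranges $(D/y^{50},D/y]$ are disjoint. Choose $j$ so that the messages with $d(m)$ in this range have at most a $\delta$ fraction of the value, and delete them. If $X=0$ we are done, so assume $1\le X\le D/y^{100}$. Set
\[
\nu=\lfloor D/y^{50}\rfloor,\quad \ell=\lceil D/y^{30}\rceil,\quad \lambda=D/(2y),\quad H=\delta^2y^{30}\ell,\quad N=y^2,\quad E=y^{13}.
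\]
Then $\delta^2D\le H\le2\delta^2D$. Divide time into \defn{periods} of length $H$, and periods into \defn{windows} of length $\ell$. The first $\delta^{-2}$ periods cover $A$.

A message is \defn{shallow} if $d(m)\le\nu$. Otherwise $d(m)>2\lambda$, and it is \defn{deep}. There are at most $BF/(2\lambda)\le2PyB\le NB$ deep messages.

The \defn{trunk} consists of the root, the nodes crossed by more than $B$ deep messages, and the nodes at least $\lambda$ edges above the target of a deep message. It is a subtree with at most $2Py+F/\lambda\le N$ leaves. The \defn{exit} of a deep message is the last trunk node on its path, and has depth greater than $\nu$. A \defn{leg flush} is a flush of deep messages outside the trunk. It lies within distance $\lambda+1$ of the trunk, and it enters a node crossed by at most $B$ messages in total.

\paragraph{Rerouting Shallow Messages}

\begin{lemma}\label{lem:batch}
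We can find a plan for the shallow messages that is a sequence of cascades with increasing lags, divided into consecutive \defn{batches}, with the following properties. Batch $i$ has no more flushes than these messages use in $A$ with lags in $[(i-1)H,iH)$. Every message whose last lag in $A$ is in this range finishes by the end of batch $i$. Within a batch, the cascades end at nonincreasing depths.
\end{lemma}
\begin{proof}
We use tokens. For this range of lags, $A$ specifies how many tokens cross each edge, how many each node absorbs, and each non-root node's initial and final stock. Both stocks are at most $B$. Split each edge's traffic into flushes of size $B$, followed by at most one smaller flush.

Visit the edges by decreasing depth, performing the remaining flushes of each. If a non-root node $u$ lacks the tokens for a flush, first perform the next flush into $u$, recursively. That flush exists by conservation of tokens. It suffices because it is either full or the last one into $u$. The recursion forms one cascade, which ends at the visited edge and leaves fewer than $B$ tokens at each intermediate node.

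A node $v$ absorbs nothing until we visit its edge. By then all flushes out of $v$ are done, and $v$ absorbs its quota as soon as it can. From then on its stock is at most its final stock. So every stock is at most $B$ between cascades.
\end{proof}

\paragraph{Rerouting Deep Messages}
A \defn{run} is a sequence of flushes on consecutive trunk edges, each containing exactly the messages of the previous one that do not exit in between. A run may pause between its flushes.

\begin{lemma}\label{lem:runs}
Ignoring the space requirement, we can route the deep messages to their exits using at most $E$ runs. Each new flush replaces a distinct flush of $A$ with the same edge and lag. Each message reaches its exit less than $H$ steps later than in $A$.
\end{lemma}
\begin{proof}
Cut the trunk at the root and at its branching nodes into at most $2N$ paths, and treat them from the top down. On each path we maintain an ordered list of at most $N$ nonempty \emph{lots}. A lot has at most $B$ tokens and a lag, and lags are nondecreasing along the list. The invariant is that the tokens can be matched one-to-one with the messages on the path, so that each token reaches the current node no later than its message does in $A$. At the root, all lots have lag $0$. We use two operations.

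\emph{Crossing an edge.} Consider the flushes of $A$ on the edge in order of lag. Each takes as many tokens as possible from the front of the list, up to $B$, among those whose lag is at most its own. The nonempty flushes are the new lots. By induction, each prefix of the flushes moves at least as many tokens as it moved deep messages in $A$. This preserves the invariant.

\emph{Exiting.} The deadline of a message is its lag on reaching its exit in $A$, rounded up to a multiple of $H$. At its exit, it absorbs the last token whose lag is at most its deadline. Its matched token is no later than the absorbed one, so exchanging the two preserves the invariant.

At the bottom of a path, the matching splits the lots among the child paths. It remains to count how often the lots change on one path.

Let $b_i$ be the number of tokens in the first $i$ lots before a crossing, and $b_i'$ the number after it. We claim that $b_i'\ge b_i$, and that the new $i$th lot is no earlier than the old one. Indeed, if $b'_{i-1}\ge b_{i-1}$, then the new $i$th lot takes a token from old lot $i$ or later. All of old lot $i$ has therefore arrived, so $b'_i\ge\min\{b'_{i-1}+B,b_i\}=b_i$. Also, by construction, $b'_i$ equals either $b'_{i-1}+B$ or some $b_j$.

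Let $q_k$ count the lots of lag at most $kH$, for the $\kappa=\delta^{-2}+1$ possible deadlines $kH$. Neither operation increases any $q_k$, so at most $N\kappa$ operations change one.

Consider a stretch of operations in which all $q_k$ are fixed. They divide the list into segments. A crossing preserves the number of tokens in each segment: $b'_{q_k}\ge b_{q_k}$, and no token's lag decreases. An exit only shrinks the last lot of a segment. Measure each lot boundary inside a segment from the start of that segment. These fewer than $N$ positions never decrease. Modulo $B$, each always equals $0$ or one of the positions at the start of the stretch. So each takes at most $N^2$ values, and at most $N^3$ crossings in the stretch move a boundary.

Thus all but $N\kappa+(N\kappa+1)N^3<3\kappa N^4$ crossings on the path carry every lot forward intact. Starting new runs at the first crossing and at the exceptional ones gives at most $2N\cdot N\cdot3\kappa N^4\le E$ runs overall.
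\end{proof}

\paragraph{Stations and Parcels}
Give each deep message an index $i(m)\in\{0,\ldots,N-1\}$, using each index at most $B$ times. For an integer $r$, the \defn{stations} of $m$ are the root and the trunk nodes on its path whose depth exceeds $\nu$ and is $r+i(m)$ modulo $\nu$. Delete the deep messages whose exit has depth in $\{r,\ldots,r+N-1\}$ modulo $\nu$. For the best $r$, this loses at most an $N/\nu\le\delta$ fraction of the value. Every trunk node on the path of $m$ has a station of $m$ at most $2\nu$ edges above it.

An exit is \defn{large} if more than $B$ messages leave it by leg flushes. For each period and large exit, greedily group the leg flushes out of that exit into \defn{parcels} of at most $B$ messages. Two consecutive parcels have more than $B$ messages together, so a period has at most $3N$ parcels.

\paragraph{A Draft Schedule}
The draft assigns work to machines without regard to space. It gives each period $H'=(1+\delta)H$ steps, and has one extra empty period at the end.

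We first schedule the runs, window by window. If no run ends in a window, the parts of runs in it carry disjoint sets of messages. Each part has at most $\ell$ flushes, so McNaughton's rule schedules them in $\ell+X$ steps. In each of the at most $E$ other windows, we execute the parts one after another, ordered by the first flush of their runs. This takes at most $E\ell$ steps. It respects the routes, since a message changes runs only from the last flush of one to the first flush of another. A period thus needs at most $H+y^{30}X+E^2\ell\le H'$ steps.

\defn{Filler} $i$ consists of batch $i$ and the leg flushes of period $i$. We treat its flushes as unit jobs, arranged in stages. The batch is the first stage, in its given order. Each parcel is then a stage. The other leg flushes follow, with one stage for each distance from the trunk, in increasing order. Each stage begins at a new step, which wastes at most $P(\lambda+3N+2)$ machine slots per filler.

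The runs in period $i$ and filler $i$ together have at most $P(H+\nu)+X+E\nu$ flushes. Here the term $P\nu$ allows for batches being defined by lag rather than by time. The term $E\nu$ bounds the flushes of $A$ counted both for a run and for shallow messages. Since
\[
\delta H\ge\lambda+3N+2+\nu+X+E\nu,
\]
filler $i$, including its waste, needs no more slots than the runs leave free in period $i$.

Release filler $i$ at the end of period $i+1$. By Lemma~\ref{lem:runs}, its deep messages have then reached their exits. Process released fillers in order in the free slots. After every $(1/\delta)$th period, and after the last, insert a \defn{break} of $2H'$ steps with all machines free.

Each break clears all released work. To see this, suppose there has been unfinished released work ever since filler $i$ was released. By the end of period $j$, this work comes from fillers $i,\ldots,j-1$. Periods $i+2,\ldots,j-1$ have supplied as many slots as the fillers with those numbers need. So at most $2PH'$ more slots are needed.

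A message that finishes in period $i$ of $A$ is therefore done in the draft by time
\[
(i+1/\delta)H'+(1/\delta+1)\,2H'\le(i-1)H+O(\delta D).
\]

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Cut the draft wherever an interval of a run, a batch, a parcel, a period, or a break begins or ends. This gives at most $4Ey^{30}+O(N\delta^{-2})\le y^{44}$ \emph{slabs}. In a slab of $u$ steps, some $q$ runs advance at every step, and $P-q$ machines are available for filler. We execute the slab in $u+3\nu$ real steps. The total added delay is at most $3\nu y^{44}\le\delta D$.

\emph{Runs.} Between slabs, an unfinished deep message whose draft position is a trunk node $v$ rests at its last station at or above $v$. The exception is when $v$ is its exit, and either $v$ is not large or its parcel has been fetched (see below). Then it rests at $v$.

Each advancing run gets one machine. This machine performs the run's $u$ flushes as a single cascade, extended upward by $2\nu$ edges or to the root. The cascade carries each message from its old resting place to its new one, or to its target. All these messages belong to the first of the $u$ flushes, so there are at most $B$.

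\emph{Leg flushes.} These run as in the draft, during the last $u$ steps. If the slab contains the first flush of a parcel, a filler machine first \emph{fetches} the parcel's messages from their stations to their exit. This takes one cascade of length at most $2\nu$.

\emph{Batches.} Assign each shallow cascade to the slab containing its first unit job. A slab receives cascades of total length at most $(P-q)u+\nu$, and it receives none if $q=P$. List schedule them in reverse order on the filler machines, and reverse time. This takes at most $u+2\nu$ steps, and the cascades end in their given order. They end at nonincreasing depths, so their lags are nondecreasing. We leave the first $\nu$ steps of the slab idle on these machines, so lags are also nondecreasing from slab to slab. By Observation~\ref{obs:lag}, the shallow messages meet the space requirement.

No deep message waits at a non-root node of depth at most $\nu$. A deeper trunk node holds either messages of a single index or messages that exit there, and never both. In the second case it holds at most $B$, because a large exit holds one parcel at a time. Every other node is crossed by at most $B$ messages. The result is a partial schedule, and it loses at most a $2\delta$ fraction of the value.
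\end{proof}

\subsection{Many Machines}\label{sec:many}

For bounded $P$, Lemma~\ref{lem:dp} reaches the excess required by Lemma~\ref{lem:few} with a constant $K$. For large $P$ we need an intermediate step.

\begin{lemma}\label{lem:many}
Let $K=\delta^{-2}$. For every positive integer $C$ there is a $P_0=P_0(\delta,C)$ with the following property. If $P\ge P_0$ and $A$ is $K$-coarse with excess at most $7\delta^2PD$, then we can efficiently find an $O(\delta)$-simulation of $A$ with horizon $2D$ and excess at most $D/P^C$.
\end{lemma}

We split the messages into small groups, spread out the flushes of each group, and delay the groups independently. Buffers shared by several groups are pooled, so that independent delays rarely exhaust them. The notation of Section~\ref{sec:few} is no longer in force.

Let $J=K/\delta$ and $x=\lfloor P^{1/(20J)}\rfloor$. For a $j\in\{1,\ldots,J\}$ chosen below, set
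\[
Q=x^{5j},\qquad \beta=2Qx^3,\qquad \lambda=Qx^4,\qquad \rho=\lfloor P/x^2\rfloor .
\]
We take $P_0$ so large that $x$ exceeds every function of $\delta$ and $C$ that we need. Since $Q\le P^{1/4}$, we also have $\rho\ge Q\lambda x^2$.

\paragraph{Defining Groups}
Fix the division of $A$ into flushes. The \defn{mass} of a message is
\[
\mu(m)=\frac1B+\frac1D\sum_{\text{flushes }f\ni m}\frac1{|f|}\le2 .
\]
The mass $\mu(e)$ of an edge is the total mass of the messages crossing it. Since $\sum_md(m)\le BF$ and $d(m)\le D$,
\begin{equation}\label{eq:mass}
\sum_e\mu(e)=\sum_m\mu(m)d(m)\le2F .
\end{equation}
An edge, or its lower node, is \defn{private} if its mass is below $Q$, and \defn{fat} if its mass is at least $Qx^5$. Separately, it is \defn{light} if at most $B$ messages cross it, and \defn{heavy} otherwise. Later deletions do not change masses or these labels.

List the messages in preorder of their targets, so that those crossing any edge are consecutive. Greedily cut the list into \defn{groups} of mass in $[Q,2Q)$, never separating two messages that cross a common private edge. The last group may have smaller mass. Then:
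\begin{itemize}
\item a group has at most $2QB$ messages;
\item a non-private edge $e$ is crossed by at most $\mu(e)/Q+2\le3\mu(e)/Q$ groups; and
\item at each depth, a group shares at most two edges with other groups.
\end{itemize}

Delete a message if $d(m)\in[Q,Qx^5)$, or if it waits at a non-root node with mass in this range. A message waits at fewer than $K$ nodes, so at most $K$ choices of $j$ delete it. The best $j$ loses at most a $\delta$ fraction of the value.

For an integer $r$, divide the depths into \defn{layers} of length $\lambda$ that start at $r$ modulo $\lambda$. The first $\beta$ depths of a layer are its \defn{band}. Delete every message that waits at a non-root node in a band. The best $r$ loses at most a $K\beta/\lambda\le\delta$ fraction of the value. All remaining waits below the root are at private or fat nodes outside the bands.

\paragraph{Pooling the Shared Buffers}
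Partition the fat nodes into downward paths, each ending at a fat node with no fat child. The layers cut these paths into \defn{blocks}. The first two blocks of a path are \defn{upper}, and the others are \defn{lower}. The block preceding a lower block spans a full layer. Its nodes outside the band have $U=(\lambda-\beta)B$ buffer places, which form the \defn{pool} of the lower block. In $A$, at most $U$ remaining messages wait in a block at any lag.

We move the waits of each message $m$ upward, as follows. If $m$ waits in an upper block, move its last such wait, and all earlier waits, to the root. Its other waits at fat nodes are in lower blocks. The waits in one such block cover an interval $[kL,k'L)$. Replace them by a single wait at a place in that block's pool, to be chosen later. The waits stay in order along the path of $m$, and its class on its last edge is unchanged.

Call a pair $(m,e)$ \defn{flexible} if $m$ waits in $A$ at a fat node $v$ at or below $e$, where $v$ is in an upper block or $d(v)-d(e)<2\lambda$. Whatever places we choose, only flexible pairs change class.

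There are few flexible pairs. At most $\mu(e)/(Qx^5)$ of the paths meet the subtree of $e$. Each has at most $2\lambda$ upper nodes, and at most $KB$ messages ever wait at one node. By \eqref{eq:mass}, upper blocks account for at most $4KBF/x$ pairs. A message waiting in a lower block has $d(m)>\lambda$, and hence $d(m)\ge\lambda x$ by our deletions. Its waits in lower blocks account for at most $2\lambda K\le2Kd(m)/x$ pairs. In total there are at most $6KBF/x$ flexible pairs.

For each group $g$, edge $e$, and class $k$, \defn{reserve} the fewest flushes that can carry the messages of $g$ that cross $e$ in class $k$ in $A$ or are flexible on $e$. Match reserved flushes with distinct flushes of $A$ of the same edge and class, as far as possible. On private edges all are matched. By \eqref{eq:mass}, the number left unmatched is at most
\[
6K^2F/x+K\sum_e3\mu(e)/Q\le7K^2F/x .
\]
In particular, at most $2F$ flushes are reserved.

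A single group $g$ reserves at most $6KQD$ flushes. Indeed, edges crossed only by $g$ are not fat, and by the definition of mass they have at most $2QD$ flushes in $A$. Each of the at most $2D$ shared edges has at most $2KQ$ reservations for $g$.

\paragraph{Spreading Out a Group}
Suppose $g$ reserves $a_d$ flushes on light edges of depth $d$. Let
\[
\phi_g(d)=\sum_{d'\le d}\lfloor a_{d'}/\rho\rfloor,\qquad \Delta_g=\phi_g(D),\qquad \Delta=\max_g\Delta_g .
\]
The bounds above give
\begin{equation}\label{eq:delta}
\Delta\le6KQD/\rho\le\delta D/K\le\delta L,\qquad \sum_g\Delta_g\le2F/\rho .
\end{equation}
Each group will receive a delay $\theta_g$, and each pair $(g,k)$ will receive a \defn{color} $\chi(g,k)\in\{0,\ldots,x^3-1\}$. A message of $g$ that crosses an edge in class $k$ will do so with lag $\theta_g+kL+o$. We now define the \defn{offset} $o\in[0,\Delta_g]$.

Number the light reservations at depth $d$ from $0$, and give number $i$ the offset $\phi_g(d-1)+\lfloor i/\rho\rfloor\le\phi_g(d)$. On a light edge, each message is put in a flush reserved for its group and class, and takes that flush's offset.

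For heavy edges, give each message of $g$ an index $i(m)\in\{0,\ldots,2Q-1\}$, using each index at most $B$ times. A node that $m$ enters in class $k$ is a \defn{station} of $m$ if its depth is $r+2Q\chi(g,k)+i(m)$ modulo $\lambda$. Stations lie in bands. To find the offset of $m$ on a heavy edge $e$, follow its path from the lower node of $e$ to the first node $v$ where one of these cases applies.
\begin{enumerate}
\item The node $v$ is the target of $m$, a station of $m$, or a node where $m$ changes class. Use offset $\phi_g(d(v))$.
\item Case 1 fails, and the next edge is light. Use the offset of $m$ on that edge.
\end{enumerate}
The search ends within $\lambda-1$ edges, so the offset lies in $[\phi_g(d(e)),\phi_g(d(e)+\lambda)]$. Offsets are nondecreasing along the path. A message waits at a heavy node only if that node is one of its stations or it changes class there.

Give the heavy reservations at depth $d$ the offset $\phi_g(d)$. They suffice if $\phi_g(d)=\phi_g(d+\lambda)$. Otherwise, reserve $6Q$ more flushes at depth $d$ for each class and each offset in $[\phi_g(d),\phi_g(d+\lambda)]$. These suffice, because $g$ has at most $2QB$ messages and crosses at most $2Q+2$ heavy edges of one depth. This adds at most $12KQ\lambda\Delta_g$ reservations for $g$. By \eqref{eq:delta}, the total number of unmatched reservations is now at most $8K^2F/x\le\delta^2PD$.

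Let $R_g(t)$ be the number of reservations of $g$ at time $t$ when $\theta_g=0$. This function does not depend on the colors or pool places. Within one class, light reservations of different depths have different times. Heavy reservations have different times if their depths differ by at least $\lambda$. Hence
\begin{equation}\label{eq:peak}
R_g(t)\le K(\rho+12Q\lambda)\le P/x .
\end{equation}

\paragraph{Choosing the Delays}
Let $\Theta=\lceil\delta D\rceil\ge L$. Independently for each group, delete it with probability $10\delta$, and otherwise draw $\theta_g$ uniformly from $\{0,\ldots,\Theta-1\}$. The surviving groups use three kinds of \defn{resources}.
\begin{itemize}
\item Each step $t$ has capacity $P$. Group $g$ uses $R_g(t-\theta_g)$.
\item Each pool has capacity $U$ at each lag. A wait $[kL,k'L)$ moved to the pool requests one place during $[\theta_g+kL,\theta_g+k'L+\Delta)$.
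\item The colors have capacity $x^3$ at each lag. The pair $(g,k)$ requests one color during $[\theta_g+kL,\theta_g+kL+\Delta_g)$.
\end{itemize}

\begin{lemma}\label{lem:res}
A group uses at most a $1/x$ fraction of any resource. The expected total use is at most a $1-\delta$ fraction.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:peak}, from $2QB\le U/x$, and from $\Delta<L$, respectively. For the second, it suffices to prove a bound of $1+9\delta$ when no group is deleted.

A matched reservation is at most $\Delta$ steps later than its flush in $A$. So the expected use of a step is at most
\[
\bigl(P(\Theta+\Delta)+7\delta^2PD+\delta^2PD\bigr)/\Theta\le(1+9\delta)P .
\]
For a pool, the intervals $[kL,k'L)$ cover each lag at most $U$ times. Their extensions by $\Delta$ add at most $U$ more, and only at lags whose residue modulo $L$ is below $\Delta$. Among $\Theta$ consecutive lags, at most $2\delta\Theta$ have this property. So the expected use is at most $(1+2\delta)U$.

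For the colors, the expected use is at most $K\sum_g\Delta_g/\Theta\le4KP/(\delta\rho)\le x^3$.
\end{proof}

Each surviving message \defn{tests} at most $2K$ resources: the pool at the first lag of each of its requests, and the colors at each lag $\theta_g+kL$. Delete it if a tested resource is over capacity, and withdraw the requests of deleted messages and empty groups. A family of intervals has its largest overlap at some left endpoint, so the remaining requests are within capacity. Greedy interval coloring now assigns places and colors, with no two overlapping requests receiving the same one.

\begin{lemma}\label{lem:space}
For every outcome, the resulting lags form a plan. Its load at step $t$ is at most the total use of that step, and every message is delayed by at most $2\delta D$.
\end{lemma}
\begin{proof}
The reservations cover all flushes, and the delay is at most $\Theta-1+\Delta$. Light nodes cannot violate the space requirement, so consider a heavy node $v$.

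If $v$ is in a band, only messages with a station at $v$ wait there. The depth of $v$ determines their color and index, and each waits within the interval of its color request. So those waiting at one lag share a group and an index, and there are at most $B$.

If $v$ is outside the bands and not private, each waiting message holds one of the $B$ pool places at $v$.

If $v$ is outside the bands and private, only one group $g$ uses it, and the messages waiting there change class exactly as in $A$. Offsets are below $L$. So a message waiting at a lag in $[\theta_g+kL,\theta_g+(k+1)L)$ waited there in $A$ at lag $(k-1)L$ or $kL$. These two sets are nested, so their union has at most $B$ messages.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
For a resource, let $u_g\in[0,1]$ be $x$ times the fraction used by $g$, and put
\[
\Phi=(1+\delta)^{-x}\prod_g(1+\delta u_g).
\]
If the total use is $z\ge1$ times the capacity, then $\Phi\ge(1+\delta)^{x(z-1)}\ge z$. By Lemma~\ref{lem:res} and independence,
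\[
\mathbb E\,\Phi\le(1+\delta)^{-x}e^{\delta(1-\delta)x}\le e^{-\delta^2x/2}.
\]
Conditioning on the choice of one group at most doubles this bound.

Let $Y_m$ be $1$ if the group of $m$ is deleted, and otherwise the sum of $\Phi$ over the tests of $m$. Let $Y$ be the average of the $Y_m$, weighted by value (or $0$ if all values vanish). Then $Y$ bounds the fraction of value lost in choosing the delays. Write $\Phi_t$ for the function of step $t$. The excess of the new plan is at most $P\sum_{t\le2D}\Phi_t$. Now set
\[
\Psi=Y+\frac{P^{C+1}}D\sum_{t\le2D}\Phi_t,
\qquad\text{so that}\qquad
\mathbb E\,\Psi\le10\delta+(4K+2P^{C+1})e^{-\delta^2x/2}\le11\delta .
\]
The last inequality holds for large $P_0$, since $x$ grows as a fixed power of $P$. Any outcome with $\Psi\le11\delta$ loses an $O(\delta)$ fraction of the value and has excess at most $D/P^C$.

To find such an outcome, split each $Y_m$ according to the $\Theta+1$ choices for its group. Then $\Psi$ is a sum of polynomially many products, each with one rational factor per group. Its conditional expectations are therefore computable in polynomial time. Fix the groups' choices one by one, without increasing the conditional expectation.
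\end{proof}

\subsection{Putting it All Together}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Take $1/\delta$ to be a sufficiently large constant multiple of $\lceil1/\gamma\rceil$. Let $P_0\ge\delta^{-4}$ be as in Lemma~\ref{lem:many} with $C=2C_0$. In both cases below, we first apply Lemma~\ref{lem:dp}. We let $\tau(m)$ be the completion time of $m$ in the resulting plan, and give $m$ the value $w(m)p(\tau(m))$.

If $P<P_0$, use $K=7P_0(P_0/\delta^4)^{C_0}$. The plan has excess at most $D/(P/\delta^4)^{C_0}$, so Lemma~\ref{lem:few} applies.

If $P\ge P_0$, use $K=\delta^{-2}$. Lemma~\ref{lem:many} reduces the excess to at most $D/P^{2C_0}\le D/(P/\delta^4)^{C_0}$. Then Lemma~\ref{lem:few} applies with horizon $2D$.

In both cases $K$ depends only on $\gamma$. The final partial schedule has value at least $(1-O(\delta))\Pi^*$, and it finishes each of its messages by time $\tau(m)+O(\delta D)$.
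\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{NP-hardness}

NP-hardness for $P=1$ is stated in~\cite{CJMS}. We could not verify one step of that proof, which deduces that the messages of each leaf leave the root together: a buffer can hold some of them until the rest arrive. We therefore give a variant of that reduction, with a long shared path in place of its single shared edge.

\begin{lemma}\label{lem:hard}
WORMS is NP-hard, and has no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$, even with $P=1$, unit weights, and all targets at leaves of one depth.
\end{lemma}
\begin{proof}
In $3$-partition we are given integers $a_1,\ldots,a_{3q}\in(B/4,B/2)$ with sum $qB$, and ask for a partition into triples of sum $B$. This is NP-hard with unary input~\cite{GJ}. Put
\[
\sigma=Bq(q+1)/2,\qquad \ell=3\sigma+1,\qquad h=\ell+1,\qquad N=(\ell+3)\sigma .
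\]
Create a path of $\ell$ edges from the root, and attach $3q$ leaves to its end. Leaf $i$ is the target of $a_i$ \emph{main} messages. Add $N$ separate paths of $h$ edges from the root, each with one \emph{extra} message for its leaf. We claim that a partition exists exactly when some valid schedule costs at most
\[
N+Nq(\ell+3)+hN(N+1)/2 .
\]

Given a partition, deliver the triples in turn, using $\ell+3$ steps each. The main messages cost at most $N$. Delivering the extra messages afterward meets the bound.

Conversely, let a schedule have $F$ nonempty flushes of main messages, so that $F\ge q(\ell+3)$. Let $c>0$ be the cost of the main messages when only these flushes count toward time. Suppose that $r_z$ main flushes occur, and $u_z$ main messages finish, after the extra message $z$ finishes. Each of these flushes contains one of these messages, so $r_z\le hu_z$. The cost is at least
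\[
c+\sum_z(hu_z+F-r_z)+hN(N+1)/2\ \ge\ c+NF+hN(N+1)/2 .
\]
Meeting the bound thus forces $F=q(\ell+3)$ and $c\le N<\ell(\sigma+1)$. In particular, each main leaf receives exactly one flush.

Number the main messages in order of completion. Finishing $s$ of them takes at least $\ell\lceil s/B\rceil$ flushes, and these bounds sum to $\ell\sigma$. If messages $jB$ and $jB+1$ shared a leaf, they would finish together, giving $c\ge\ell(\sigma+1)$. So each consecutive block of $B$ messages consists of whole leaves, and these blocks give the partition.

The optimal cost is a polynomially bounded integer, so a fully polynomial scheme would compute it exactly.
\end{proof}

\section{Conclusion}

WORMS has an efficient polynomial-time approximation scheme, and it has no fully polynomial one unless $\mathrm P=\mathrm{NP}$. The scheme needs no assumption on the tree, the targets, the weights, or the parameters $P$ and $B$. It therefore also covers $\scheduling$.

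It would be useful to have a practical algorithm with a small ratio. The online problem raised in~\cite{CJMS} is also not addressed here. Our token arguments rely on all messages being available at the start, so handling arrivals over time will need further ideas.

\end{document}
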